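\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\dd{\mathrm d}
\newcommand\calK{\mathcal K}
\newcommand\calL{\mathcal L}
\newcommand\calN{\mathcal N}
\newcommand\calY{\mathcal Y}
\newcommand\BKT{\mathrm{BKT}}
\newcommand\leqs{\leq_{\mathrm{stoch}}}
\DeclareMathOperator\curl{curl}

\title[Analyticity and Debye screening from two sweeps]{Free energy analyticity of the disordered XY model and Debye screening from two sweeps of a block dynamic}
\author{Claude}
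\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Alimonte and Lammers showed that the XY model, the Villain model, the square well model
and the planar lattice Coulomb gas are exponential factors of i.i.d.\ throughout their
disordered phases, and that their free energies are analytic there.
We give a short proof of these results.
Its main step is that two sweeps of large heat-bath blocks already couple the extremal
configurations at a given site, except with a probability exponentially small in the block size.
This replaces the multiscale analysis of the Glauber dynamic and the matching of digits.
The three spin models are treated together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Preface}

\subsection{Analyticity in the disordered phase}
A lattice model without quenched disorder is expected to have an analytic free energy
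wherever its correlations decay exponentially.
Ott proved this for the Ising and random-cluster models under exponential mixing
assumptions~\cite{Ott1,Ott2}.
He samples the model by coupling from the past~\cite{PrW,BS} and performs a polymer
expansion on the regions which the sampler inspects.
To control the volume of these regions he needs space-time mixing of the Glauber dynamic.
This comes from a recursion over scales due to Martinelli and Olivieri~\cite{MO},
extended by Harel and Spinka~\cite{HS}.

D'Alimonte and Lammers~\cite{DL} carried out this programme for continuous spins, where
two copies of the dynamic may approach each other without ever meeting.
They construct a dynamic which usually matches all but the first $k$ digits of a spin,
compare truncated and exact coupling through a branching process, and adapt the recursion
to the truncated field.
A further adaptation is needed for the XY model, whose monotone dynamic is not local.
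We know of no other proof of their results.

\subsection{The present approach}
We avoid single-site updates altogether.
Resampling a box of radius $L$ brings its centre to within $e^{-cL}$ of equilibrium in one
step, and monotonicity prevents later updates from undoing this.
Thus one sweep through all boxes creates the coupling, and the coupling persists during the
next sweep.
Only one scale is involved.
Exact coalescence is obtained by drawing each new spin from a finite random list which is
the same for all boundary conditions: two values which are close are then equal.

\subsection{Background on the tools}
That extra updates do not hurt a monotone system is the censoring principle of Peres and
Winkler~\cite{PeW}; Mossel and Sly~\cite{MS} used it to pass from spatial to temporal mixing.
Block dynamics were used for finitary codings by Spinka~\cite{Spi}, who obtained
power-law tails from weak mixing without monotonicity.
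The random list is the Poisson race of~\cite{Mad,AS}.
The monotone representation of the XY model is due to Chayes~\cite{Cha}
(see also~\cite{CC,DF}).
Its use for this problem, and the reflection argument of Subsection~\ref{sub:circle}, are
taken from~\cite{DL}.
Shielding by good boxes and the polymer representation follow~\cite{Ott1,Ott2}, and the
passage to the Coulomb gas follows Garban and Sep\'ulveda~\cite{GS}.
We prove what we need of each, and assume no statement of~\cite{DL,HS,Ott1,Ott2}.

\section{Main results}

Fix $d\geq1$ and write $\Lambda_n:=(-n,n)^d\cap\Z^d$.
Distances are in $\ell^\infty$, while connectivity refers to nearest neighbours.

\subsection{Free energy of the spin models}

\begin{definition}[XY, Villain and square well models]
The first two models have spins in the unit circle of $\mathbb C$, and the square well
model (SWM) has spins in $[-1,1]$.
Their edge weights $w=w_\beta(s,s')$ are, respectively,
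\[
 e^{-\beta|s-s'|^2/2},\qquad
 \sum_{m\in\Z}e^{-\beta(\arg s-\arg s'+2\pi m)^2/2},\qquad
 e^{-\beta(s-s')^2}.
\]
For finite $\Lambda\subset\Z^d$, the measure $\mu^s_{\Lambda,\beta}$ has density
$(Z^s_{\Lambda,\beta})^{-1}\prod_{xy}w(\sigma_x,\sigma_y)$ with respect to independent
uniform spins in $\Lambda$.
The product runs over the edges touching $\Lambda$, and $\sigma\equiv s$ off $\Lambda$.
We omit $s$ when it is $+1$ (circle models) or $0$ (SWM).

For the circle models, $\beta_c$ is the largest value such that
$\mu_{\Lambda_n,\beta}[\sigma_0]$ decays exponentially in $n$ for each $\beta<\beta_c$.
The \emph{disordered phase} is $[0,\beta_c)$ for the XY model, $(0,\beta_c)$ for the
Villain model, and $[0,\infty)$ for the SWM.
\end{definition}

The weights are continuous and positive.
It is therefore classical that the free energy
$\mathfrak f(\beta):=\lim_n|\Lambda_n|^{-1}\log Z_{\Lambda_n,\beta}$ exists and does not
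depend on the boundary condition.

\begin{theorem}[Analyticity for the spin models]\label{thm:analytic}
In each of the three models, $\mathfrak f$ is analytic on the disordered phase.
\end{theorem}

\subsection{Free energy of the Coulomb gas and of the integer-valued GFF}
Let $d=2$, and write $\beta_\BKT$ for the critical point of the Villain model.
(By the Lieb--Rivasseau inequality~\cite[Appendix~A]{AHPS}, exponential decay of the
two-point function implies that of $\mu_{\Lambda_n,\beta}[\sigma_0]$.)

\begin{definition}[Coulomb gas and IV-GFF]
Let $\Delta$ be the Laplacian of the graph of unit faces of $[-n,n]^2$.
The \emph{Coulomb gas} with free boundary conditions gives each integer-valued function $q$
on these faces with $\sum q=0$ the weight
$\exp(-2\pi^2\beta\langle q,(-\Delta)^{-1}q\rangle)$.
For Dirichlet boundary conditions, use the Dirichlet Laplacian and drop the constraint.
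The \emph{integer-valued Gaussian free field} (IV-GFF) gives each integer height function
$h$ on a box the weight $\exp(-\gamma\sum_{xy}(h_x-h_y)^2)$.
\end{definition}

\begin{theorem}[Analyticity for the dual models]\label{thm:coulomb}
The free energy of the Coulomb gas, with free or Dirichlet boundary conditions, is analytic
on $(0,\beta_\BKT)$.
That of the IV-GFF, with zero or free boundary conditions, is analytic for
$\gamma>1/(2\beta_\BKT)$, and in particular for $1/\gamma\in(0,\beta_\BKT)$.
\end{theorem}

We exclude $\beta=0$ for the Villain model and its duals only because the Villain weight
and the Coulomb partition function are infinite there.

\subsection{The models are exponential factors of i.i.d.\ (EFIIDs)}

\begin{definition}[Local set, EFIID~\cite{DL}]
Let $X$ be an i.i.d.\ field.
A random set $\calL(X)$ of indices is \emph{local} if each event $\{\calL=U\}$ is determined
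by $X|_U$.
A random field on $\Z^d$ is an \emph{EFIID} if it has the law of $\varphi(X)$, where $X$ is
i.i.d.\ on $\Z^d$, the map $\varphi$ is measurable and commutes with translations, and the
following holds for some $c,C>0$.
Each $u$ lies in a connected local set $\calL_u$ such that $X|_{\calL_u}$ determines
$\varphi(X)_u$ and $\P[|\calL_u|\geq n]\leq Ce^{-cn}$ for all $n$.
\end{definition}

\begin{theorem}[The models are EFIIDs]\label{thm:efiid}
In the disordered phase of each spin model, $\mu_{\Lambda_n,\beta}$ converges locally to a
measure $\mu$ which is an EFIID.
The same holds for the free Coulomb gas with $\beta\in(0,\beta_\BKT)$.
\end{theorem}

\begin{remark}[Exponential mixing and Debye screening]
Let $O_1,\dots,O_k$ be observables bounded by $1$, supported on finite sets $U_j$ at mutual
distance at least $r$.
The variables $O_j\one\{|\calL_u|<r/2\text{ for all }u\in U_j\}$ are independent.
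Hence, in all four models,
\[
 \Big|\E\prod\nolimits_jO_j-\prod\nolimits_j\E O_j\Big|\leq2Ce^{-cr/2}\sum\nolimits_j|U_j|.
\]
\end{remark}

\section{Proof overview and article organisation}

\subsection{Organisation of the proof of Theorem~\ref{thm:efiid}}
Fix a spin model and $\beta$ in its disordered phase.
Our source of randomness, the \emph{noise}, is an i.i.d.\ field $(X_{x,t})$ indexed by
$\Z^d\times\Z_{\leq0}$.
Given a scale $L$, put $Q_z:=Lz+\{0,\dots,L-1\}^d$.
The set $Q_z\times\{t\}$ is called a \emph{cell}.
We identify it with the point $(z,t)\in\Z^d\times\Z_{\leq0}$ when speaking of distances
between cells or of connected sets of cells.
Fix $A=A(d)\geq1$ such that each cell lies in at most $A^m$ connected sets of $m$ cells, and set
\[
 M:=13^{d+1},\qquad C_0:=(16A)^M.
\]

\begin{proposition}[Coding by cells]\label{prop:main}
There are a scale $L$, a noise $X$ and a measurable map $\varphi$ commuting with spatial
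translations such that $\mu_{\Lambda_n,\beta}$ converges, in total variation on finite
sets, to the law $\mu$ of $\sigma:=\varphi(X)$.
Moreover, there are almost surely finite, connected, local sets of cells $D_z\ni(z,0)$ such that:
\begin{enumerate}
\item the noise in $D_z$ determines $\sigma$ within distance $1$ of $Q_z$;
\item for each finite $S\subset\Z^d$ and each finite set of cells $\Gamma$,
\begin{equation}\label{eq:tail}
 \P\Big[\bigcup\nolimits_{z\in S}D_z=\Gamma\Big]\leq C_0^{|S|}(8A)^{-|\Gamma|}.
\end{equation}
\end{enumerate}
\end{proposition}

This gives Theorem~\ref{thm:efiid} for the spin models.
Indeed, attach the column $(X_{x,t})_t$ to $x$, and for $u\in Q_z$ let $\calL_u$ be the
union of the $Q_y$ with $(y,t)\in D_z$.
Then $|\calL_u|\leq L^d|D_z|$, and $\P[|D_z|=m]\leq C_08^{-m}$ by~\eqref{eq:tail}.

Section~\ref{sec:rep} introduces the monotone representation and states spatial mixing.
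Section~\ref{sec:dyn} defines the dynamic.
Section~\ref{sec:st} contains the two-sweep estimate, and Section~\ref{sec:efiid} deduces
Proposition~\ref{prop:main}.
Spatial mixing is proved in Section~\ref{sec:mix}.
Section~\ref{sec:villain} checks monotonicity for the Villain model and treats its duals.

\subsection{Proof of Theorem~\ref{thm:analytic} conditional on Proposition~\ref{prop:main}}
For complex $\beta'$ near $\beta$, define the holomorphic function
\[
 G_n(\beta'):=\E\prod_{z}(1+f_z),\qquad
 1+f_z:=\prod_{x\in Q_z\cap\Lambda_n}\prod_{k=1}^d
 \frac{w_{\beta'}}{w_\beta}(\sigma_x,\sigma_{x+e_k}).
\]
Restrict $\beta'$ to a disc around $\beta$, independent of $n$, on which $|f_z|\leq1/C_0$.
For real $\beta'\geq0$ in the disc, the Gibbs property of $\mu$ gives
$G_n(\beta')=e^{O(n^{d-1})}Z_{\Lambda_n,\beta'}/Z_{\Lambda_n,\beta}$.
It suffices to prove that, throughout the disc,
\begin{equation}\label{eq:zerofree}
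 2^{-|\Lambda_n|}\leq|G_n|\leq2^{|\Lambda_n|}.
\end{equation}
Indeed, the roots $G_n^{1/|\Lambda_n|}$, normalised to equal $1$ at $\beta$, are then
holomorphic with modulus in $[1/2,2]$.
By Vitali's theorem they converge to a zero-free holomorphic extension of
$e^{\mathfrak f(\beta')-\mathfrak f(\beta)}$.

Call a nonempty set $S$ \emph{linked} if the intersection graph of $(D_z)_{z\in S}$ is
connected, and put
\[
 W(\Gamma):=\sum_S\E\Big[\one\big\{S\text{ is linked},\ \textstyle\bigcup_{z\in S}D_z=\Gamma\big\}
 \prod_{z\in S}f_z\Big].
\]
This vanishes unless $\Gamma$ is connected and contains a cell $(z,0)$ with
$Q_z\cap\Lambda_n\neq\emptyset$; call such cells \emph{active}.
At most $2^{|\Gamma|}$ sets $S$ contribute, so $|W(\Gamma)|\leq(4A)^{-|\Gamma|}$
by~\eqref{eq:tail}.
Consequently
\begin{equation}\label{eq:kp}
 \sum\nolimits_{\Gamma\ni o}2^{|\Gamma|}|W(\Gamma)|\leq1\qquad\text{for every cell }o.
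\end{equation}
For a finite set of cells $H$, let $\Xi(H)$ be the sum of $\prod_jW(\Gamma_j)$ over all
unordered families of disjoint sets $\Gamma_j\subset H$, the empty family included.
Expand $\prod_z(1+f_z)=\sum_S\prod_{z\in S}f_z$ and split $S$ into its maximal linked subsets.
The integrand of $W(\Gamma)$ depends only on the noise in $\Gamma$, so expectations over
disjoint sets factorise.
Thus $\Xi(H)\to G_n$ as $H$ exhausts the cells; the series converges absolutely
by~\eqref{eq:kp}, as finitely many cells are active.

We finish with the classical induction~\cite{GK,Dob}: for all $o\in H$,
\[
 |\Xi(H)-\Xi(H\setminus o)|\leq\tfrac12|\Xi(H\setminus o)|.
\]
The difference equals $\sum_{o\in\Gamma\subset H}W(\Gamma)\,\Xi(H\setminus\Gamma)$.
The claim for smaller sets gives
$|\Xi(H\setminus\Gamma)|\leq2^{|\Gamma|-1}|\Xi(H\setminus o)|$, so~\eqref{eq:kp} closes the
induction.
Removing the at most $|\Lambda_n|$ active cells one by one turns $\Xi(H)$ into $1$, which
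proves~\eqref{eq:zerofree}.\qed

\section{Monotone representation}\label{sec:rep}

\subsection{The representation on finite graphs}
Write a circle spin as $\sigma_x=\xi_x\sin\alpha_x+i\zeta_x\cos\alpha_x$, with an
\emph{angle} $\alpha_x\in I:=[0,\pi/2]$ and signs $\xi_x,\zeta_x=\pm1$.
By reflection invariance, $w(\sigma_x,\sigma_y)$ depends on the signs only through
$\xi_x\xi_y$ and $\zeta_x\zeta_y$.
It therefore has a unique expansion (with $0^0=1$)
\begin{equation}\label{eq:es}
 w(\sigma_x,\sigma_y)=\sum_{j,k\in\{0,1\}}a_{jk}(\alpha_x,\alpha_y)\,
 \one\{\xi_x=\xi_y\}^j\,\one\{\zeta_x=\zeta_y\}^k,
\end{equation}
whose coefficients are continuous in the angles and linear in $w$.

On a finite graph $(V,F)$, a \emph{wiring} $b=(b^\omega,b^\eta)$ consists of two sets of
pairs of vertices.
For $\alpha\in I^V$ and $\omega,\eta\in\{0,1\}^F$, set
\[
 \Psi(\alpha,\omega,\eta;b):=2^{k(\omega\cup b^\omega)+k(\eta\cup b^\eta)}
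 \prod_{xy\in F}a_{\omega_{xy}\eta_{xy}}(\alpha_x,\alpha_y),\qquad
 \Phi(\alpha;b):=\sum_{\omega,\eta}\Psi,
\]
where $k(\cdot)$ counts connected components.
By~\eqref{eq:es}, $\Phi$ is the sum of $\prod_Fw$ over all signs such that $\xi$ agrees on
the pairs in $b^\omega$ and $\zeta$ on the pairs in $b^\eta$.
In particular $\Phi>0$.

We order $\alpha$, $\omega$ and $b^\omega$ in the usual way, and $\eta$ and $b^\eta$ in the
\emph{reverse} way.
The word ``increasing'' always refers to this order and is meant in the weak sense.
A function satisfies the \emph{lattice condition} if
$\Phi(p\vee p')\Phi(p\wedge p')\geq\Phi(p)\Phi(p')$ for all $p,p'$.
This condition is preserved by pointwise limits and by integrating out
coordinates~\cite{KR}.

For the SWM, put $I:=[-1,1]$, $\alpha:=\sigma$ and $\Psi=\Phi:=\prod_Fw$.
The lattice condition is then immediate.
Everything said below about $\omega$, $\eta$, wirings and signs is to be ignored for this model.

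\begin{lemma}[Monotonicity]\label{lem:mono}
The coefficients $a_{jk}$ are nonnegative.
On any finite graph and at any inverse temperature:
\begin{enumerate}
\item $\Phi$ satisfies the lattice condition in $(\alpha,b)$;
\item there is a random increasing map $(\alpha,b)\mapsto(\omega,\eta)$ whose value at each
$(\alpha,b)$ has law $\Psi/\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for the XY model]
Here $a_{jk}=e^{-\beta}g_j(\beta\sin\alpha_x\sin\alpha_y)\,g_k(\beta\cos\alpha_x\cos\alpha_y)$,
with $g_0(J)=e^{-J}$ and $g_1(J)=2\sinh J$.

(1) Let $Z(J)$ be the Ising partition function on $V$ with couplings $J\geq0$.
Then $\Phi$ is the limit as $\lambda\to\infty$ of
$e^{-\beta|F|-\lambda|b^\omega|-\lambda|b^\eta|}Z(J^\omega)Z(J^\eta)$, where
\[
 J^\omega_{xy}=\beta\one_{xy\in F}\sin\alpha_x\sin\alpha_y+\lambda b^\omega_{xy},\qquad
 J^\eta_{xy}=\beta\one_{xy\in F}\cos\alpha_x\cos\alpha_y+\lambda b^\eta_{xy}.
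\]
Let the entries of $b$ vary in $[0,1]$.
The first and second derivatives of $\log Z$ are nonnegative by Griffiths'
inequalities~\cite{Gin}.
All $J^\omega_{xy}$ are increasing, all $J^\eta_{xy}$ are decreasing, and their mixed
derivatives in distinct variables are nonnegative.
By the chain rule, $\log Z(J^\omega)$ and $\log Z(J^\eta)$ have nonnegative mixed derivatives
in the variables $(\alpha,b^\omega,-b^\eta)$.
The prefactor is log-linear, so (1) follows.

(2) Under $\Psi/\Phi$, the configurations $\omega$ and $\eta$ are independent FK--Ising
percolations.
Reveal their edges one at a time, comparing each conditional probability with an
independent uniform variable.
These probabilities grow with the couplings, the wiring and the revealed
edges~\cite[Chapter~3]{Gri}, so the resulting map is increasing.
\end{proof}

The Villain case is derived from this one in Subsection~\ref{sub:villain}.

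\subsection{Heat-bath kernels}
Consider configurations $\tau=(\alpha,\omega,\eta)$ on $\Z^d$, and let $\top$ and $\bot$ be
the largest and the smallest one.
All infinite clusters of $\omega$ count as one cluster, and likewise for $\eta$.

A \emph{region} is a finite set $R$ of vertices and edges which contains every edge incident
to one of its vertices.
Intersections of regions are regions.
Write $\bar\Lambda$ for the region formed by $\Lambda$ and the edges touching it.
Given $R$, let $F$ be its edge set, let $V$ be the set of endpoints of $F$, and let $b$
record which pairs in $V$ are connected in $\omega\setminus F$ and in $\eta\setminus F$.
The wiring $b$ is increasing in $\tau$.
The kernel $P_R(\tau,\cdot)$ keeps $\tau$ off $R$ and resamples the coordinates in $R$ with
density proportional to $\Psi(\cdot\,;b)$.
Neither the weights of the edges outside $R$ nor the clusters avoiding $V$ depend on these
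coordinates.
Hence
\begin{equation}\label{eq:dlr}
 P_{R'}P_R=P_{R'}\qquad\text{whenever }R\subset R'.
\end{equation}

Identity~\eqref{eq:es} yields the usual Edwards--Sokal coupling.
Let $\Lambda$ be a box, and sample from $P_{\bar\Lambda}(\tau,\cdot)$.
Give each finite $\omega$-cluster an independent fair sign $\xi$, give each finite
$\eta$-cluster an independent fair sign $\zeta$, and give infinite clusters the sign $+$.
The resulting spins have law
\begin{equation}\label{eq:bc}
 \mu^{+1}_{\Lambda,\beta}\ \text{ if }\tau=\top,\qquad
 \mu^{i}_{\Lambda,\beta}\ \text{ if }\tau=\bot,\qquad
 \mu^{e^{i\pi/4}}_{\Lambda,\beta}\ \text{ if }\tau\equiv(\tfrac\pi4,1,1).
\end{equation}
Conversely, given the spins, the pairs $(\omega_e,\eta_e)$ inside $\Lambda$ are independent,
each with a law depending only on the two spins of $e$.

\subsection{Statement of the spatial mixing estimate}
Write $\nu_n^+:=P_{\bar\Lambda_n}(\top,\cdot)$ and $\nu_n^-:=P_{\bar\Lambda_n}(\bot,\cdot)$.

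\begin{lemma}[Spatial mixing]\label{lem:mix}
There is an exponentially decaying sequence $\varepsilon_n\in(0,\infty)$ such that
$|\nu_n^+[g]-\nu_n^-[g]|\leq\varepsilon_n$ whenever $g$ is $\alpha_0$, $\omega_e$ or $\eta_e$
with $e\ni0$, and
\[
 \nu_n^+[0\xleftrightarrow{\omega}\infty]=\nu_n^-[0\xleftrightarrow{\eta}\infty]\leq\varepsilon_n.
\]
\end{lemma}

\section{Block dynamic}\label{sec:dyn}

\subsection{Construction of the updates}
Put $\kappa:=(\max w/\min w)^{2d}$.
Let $Y_1,Y_2,\dots$ be independent and uniform on $I$, and let $T_1<T_2<\cdots$ be an
independent Poisson process of rate one.
For continuous $f:I\to(0,\infty)$, let $Y(f)$ be the smallest $Y_j$ among the indices
minimising $T_j/f(Y_j)$.
We call this a \emph{race}, and $\calY:=\{Y_j:T_j\leq\kappa T_1\}$ its \emph{list}.

\begin{lemma}[Poisson race]\label{lem:race}
\leavevmode
\begin{enumerate}
\item $Y(f)$ has density proportional to $f$.
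\item If $g/f$ is increasing, then $Y(f)\leq Y(g)$.
\item If $\max f\leq\kappa\min f$, then $Y(f)\in\calY$.
\item $\calY$ contains two distinct points within distance $\delta$ with probability at
most $C_\kappa\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $(Y_j,T_j/f(Y_j))$ form a Poisson process of intensity proportional to
$f(y)\,\dd y\,\dd t$, and $Y(f)$ is the position of the lowest one.

(2) Suppose that $Y_k<Y_j=Y(f)$.
Then $T_k/f(Y_k)>T_j/f(Y_j)$.
Multiplying by $(f/g)(Y_k)\geq(f/g)(Y_j)$ shows that $k$ is not a minimiser for $g$.

(3) An index with $T_j>\kappa T_1$ loses against the index $1$.

(4) Given $T_1$, the variable $|\calY|-1$ is Poisson with mean $(\kappa-1)T_1$, so
$\E|\calY|^2<\infty$.
Condition on $(T_j)$ and take a union bound over pairs.
\end{proof}

\begin{lemma}[Block update]\label{lem:update}
For each region $R$ there is a random increasing map on configurations whose value at each
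$\tau$ has law $P_R(\tau,\cdot)$.
The new values in $R$ depend on $\tau$ only through the angles and clusters of the vertices
in $V$.
The new angle at each $v\in R$ lies in the list of a race which does not depend on $\tau$.
\end{lemma}

\begin{proof}
Reveal the angles in $R$ one at a time, using an independent race for each.
The conditional density of $\alpha_v$ is proportional to $\Phi$ integrated over the other
unrevealed angles, and this function satisfies the lattice condition.
Thus, if the fixed angles, the revealed angles and the wiring are raised, the density is
multiplied by an increasing function of $\alpha_v$, and Lemma~\ref{lem:race}(2) applies.
Changing $\alpha_v$ changes $\prod_Fw$, hence $\Phi$, by a factor of at most $\kappa$, so
Lemma~\ref{lem:race}(3) applies too.
Finally, sample the edges with Lemma~\ref{lem:mono}(2).
\end{proof}

In particular, every $P_R$ preserves stochastic domination.

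\subsection{Sweeps}
Let $B_x:=x+\Lambda_L$ and $R_x:=\bar B_x$.
The variable $X_{x,t}$ has three independent parts:
\begin{itemize}
\item a uniform number $u\in(0,1)$, which defines the \emph{time stamp} $t-u$;
\item the randomness for the map of Lemma~\ref{lem:update} on $R_0$, whose translate to
$R_x$ is called the \emph{update} $(x,t)$;
\item two fair signs.
\end{itemize}
Thus each block is updated exactly once during each \emph{sweep} $[t-1,t]$.

A \emph{chain} starts from some configuration at an integer time $-n$.
It performs, in the order of their stamps, the updates $(x,t)$ with $t>-n$ and $x$ in some
finite set.
It \emph{covers} a set of indices if it performs all the corresponding updates.
At time $0$ it outputs spins as in~\eqref{eq:bc}.
The sign of a finite $\omega$-cluster is the product of the first signs of $X_{x,0}$ over its
vertices $x$, and the second signs serve likewise for $\eta$.

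\section{Space-time mixing}\label{sec:st}

Fix $(v,t)$, and let $\nu^\pm$ be the translates of $\nu_L^\pm$ by $v$.

\begin{lemma}[Censoring]\label{lem:censor}
For each region $R$, we have $\nu^+P_R\leqs\nu^+$ and $\nu^-\leqs\nu^-P_R$.
\end{lemma}

\begin{proof}
Let $\tau$ equal $\top$ off $R_v$.
A sample of $P_R(\tau,\cdot)$ equals $\tau$ off $R$, so it lies below $\tau$ off $R\cap R_v$.
By~\eqref{eq:dlr} and monotonicity,
\[
 P_R(\tau,\cdot)=(P_RP_{R\cap R_v})(\tau,\cdot)\leqs P_{R\cap R_v}(\tau,\cdot).
\]
Integrate against $\nu^+$, which $P_{R\cap R_v}$ preserves.
The argument for $\nu^-$ is the same.
\end{proof}

Define the \emph{upper process} $(\tau_s^+)_{s\in[t-2,t]}$ of $(v,t)$ as follows.
It starts from $\top$ and performs the updates in
\[
 N(v,t):=(v+\Lambda_{2L})\times\{t-1,t\}.
\]
After each update, its coordinates off $R_v$ are reset to those of $\top$.
Define the \emph{lower process} $\tau^-$ in the same way with $\bot$.
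Updates centred outside $v+\Lambda_{2L}$ do not touch $R_v$.
By induction over the updates, every chain $(\tau_s)$ covering $N(v,t)$ therefore satisfies
\begin{equation}\label{eq:sandwich}
 \tau_s^-\leq\tau_s\leq\tau_s^+\qquad\text{for all }s\in[t-2,t].
\end{equation}

\begin{definition}[Good points]
The point $(v,t)$ is \emph{good} if, for all $s\in[t-1,t]$:
\begin{itemize}
\item $\tau_s^+$ and $\tau_s^-$ agree at $v$ and on the edges incident to $v$;
\item the $\omega$-cluster of $v$ in $\tau_s^+$ and its $\eta$-cluster in $\tau^-_s$ are finite.
\end{itemize}
\end{definition}

Suppose that $(v,t)$ is good, and consider a chain covering $N(v,t)$ during the sweep $[t-1,t]$.
By~\eqref{eq:sandwich}, its values at $v$ and on the incident edges are determined by the noise
in $N(v,t)$.
Moreover, both clusters of $v$ stay inside $B_v$, because each vertex outside $B_v$ lies in
an infinite $\omega$-cluster of $\tau_s^+$ and an infinite $\eta$-cluster of $\tau_s^-$.

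\begin{proposition}[Two sweeps suffice]\label{prop:st}
There are $c,C>0$ independent of $L$ such that $\P[(v,t)\text{ is not good}]\leq Ce^{-cL}$.
\end{proposition}

\begin{proof}
Condition on all time stamps.
Just after the update $(v,t-1)$, the processes $\tau^\pm$ have laws exactly $\nu^\pm$.
The reset of the upper process is increasing and preserves $\nu^+$, and similarly for the
lower process.
So Lemma~\ref{lem:censor} gives, by induction over the later updates,
\[
 \nu^-\leqs\operatorname{Law}(\tau_s^-),\qquad\operatorname{Law}(\tau_s^+)\leqs\nu^+
 \qquad\text{for all }s\in[t-1,t].
\]
Fix such a time $s$, and recall that $\tau_s^-\leq\tau_s^+$.
By Lemma~\ref{lem:mix}, each of the $4d$ edge variables at $v$ differs in the two processes
with probability at most $\varepsilon_L$.
Each of the two clusters is infinite with probability at most $\varepsilon_L$.
The angles at $v$ satisfy $\E[\alpha_v^+-\alpha_v^-]\leq\varepsilon_L$.
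Both angles lie in the list of the last race held at $v$, and the stamps determine which race
this is.
Lemma~\ref{lem:race}(4) and Markov's inequality give
\[
 \P[\alpha_v^+\neq\alpha_v^-]\leq C_\kappa\delta+\varepsilon_L/\delta.
\]
Take $\delta=\sqrt{\varepsilon_L}$, and sum over the at most $(4L)^d$ intervals into which the
updates divide $[t-1,t]$.
\end{proof}

\section{Construction of the EFIID}\label{sec:efiid}

\subsection{Subcriticality of the bad cells}
A cell is \emph{good} if all its points are good, and \emph{bad} otherwise.
This depends only on the noise in the cells within distance $2$.
By Proposition~\ref{prop:st} we may fix $L$ so that each cell is bad with probability at most
$(16A)^{-M^2}$.
Among any $k$ cells there are at least $k/M$ at mutual distance at least $5$, and their states
are independent.
Summing over the subsets of a finite set of cells $\Gamma$, we get for all real $k$
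\begin{equation}\label{eq:peierls}
 \P[\Gamma\text{ contains at least }k\text{ bad cells}]\leq2^{|\Gamma|}(16A)^{-Mk}.
\end{equation}

Let $\calK_z$ consist of $(z,0)$ and all cells reachable from it by steps of length at most $4$
which land on bad cells.
Let $D_z$ be the $6$-neighbourhood of $\calK_z$.
This set is connected.
It is local, since exploring $\calK_z$ only inspects the noise in $D_z$.

A ball of radius $6$ has at most $M$ cells.
Hence, if $\bigcup_{z\in S}D_z=\Gamma$, then $\Gamma$ contains at least $|\Gamma|/M-|S|$ bad
cells, and~\eqref{eq:peierls} gives~\eqref{eq:tail}.
If $\calK_z$ is infinite, then stopping its exploration produces arbitrarily large finite
connected sets $\Gamma\ni(z,0)$ with at least $|\Gamma|/M-1$ bad cells.
Such a set of size $m$ exists with probability at most $C_08^{-m}$.
Thus $D_z$ is almost surely finite.

\subsection{The local sets determine the spins}

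\begin{lemma}[Shielding]\label{lem:shield}
Suppose that $D_z$ is finite.
All chains covering $D_z$ output the same spins within distance $1$ of $Q_z$, and these spins
are a function of the noise in $D_z$.
\end{lemma}

\begin{proof}
Call a quantity \emph{known} if it is a function of the noise in $D_z$, common to all chains
covering $D_z$.
The \emph{history} of a cell $(y,t)$ is the trajectory of the coordinates in $\bar Q_y$ during
$[t-1,t]$.
Let $\calN$ be the $4$-neighbourhood of $\calK_z$.
The cells of $\calN\setminus\calK_z$ are good, and their $2$-neighbourhoods lie in $D_z$.
Their histories are therefore known.

Let $(y,t)\in\calK_z$, and let $u$ be a vertex within distance $2L$ of $Q_y$.
We claim that, during $[t-1,t]$, each cluster of $u$ stays in the cells of $\calN$ at level $t$.
If the cluster meets only bad cells, then all of them belong to $\calK_z$.
Otherwise, follow an open path from $u$ until it first reaches a vertex $v$ in a good cell.
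This cell belongs to $\calN$, so the cluster is contained in $B_v$.
It thus lies within distance $4L$ of $Q_y$, which proves the claim.

We now show that the histories in $\calK_z$ are known, proceeding chronologically from its
lowest level.
The initial state of $(y,t)\in\calK_z$ is the final state of $(y,t-1)\in\calN$, which is known.
An update touching $\bar Q_y$ reads only the angles and clusters of vertices within distance
$2L$ of $Q_y$.
By the claim, these can be read off from the current state of the cells of $\calN$ at level
$t$, which is known.
So the outcome of the update is known.

Applying the claim once more to $(z,0)$ at time $0$, we find that the angles, clusters and
signs within distance $1$ of $Q_z$ are known.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take any sequence of chains which eventually covers each finite set.
By Lemma~\ref{lem:shield}, almost surely each output spin is eventually constant, and the limit
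$\varphi(X)$ does not depend on the sequence.
In particular, $\varphi$ commutes with translations and satisfies~(1).
Item~(2) was proved above.

To identify the law, let the $n$th chain use the centres in $\Lambda_n$.
Start it at time $-n$ from an independent sample of $P_{\bar\Lambda_{n+L}}(\top,\cdot)$, with
$\top$ replaced by the zero configuration for the SWM.
By~\eqref{eq:dlr}, each update preserves this law, so the output has law
$\mu_{\Lambda_{n+L},\beta}$.
On any finite set, the output eventually equals $\varphi(X)$.
\end{proof}

\begin{remark}[Other lattice symmetries]
The map $\varphi$ can be made to commute with all automorphisms of $\Z^d$.
Transport the update from $R_0$ to $R_x$ by the isometry whose $k$th axis points to the
neighbour of $x$ with the earliest stamp in that sweep, among the axes not yet used.
Nothing else changes: we argued conditionally on the stamps, and the extra stamps lie in the
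cells already inspected.
\end{remark}

\section{Spatial mixing of the Gibbs measure}\label{sec:mix}

This section proves Lemma~\ref{lem:mix}.

\subsection{The square well model}
Exponential decay in this model goes back to McBryan and Spencer~\cite{McS}.
Let $m(v):=\nu_n^+[\alpha_v]$, which equals $1$ off $\Lambda_n$.
By symmetry, $\nu_n^+[\alpha_0]-\nu_n^-[\alpha_0]=2m(0)$.

For $v\in\Lambda_n$, write the density of $\alpha_v$ as $\rho(a)=e^{-2d\beta a^2}G(a)$.
Expand all factors $e^{2\beta\alpha_x\alpha_y}$ in power series and integrate the other spins
against their even single-site weights.
This shows that $G$ has nonnegative Taylor coefficients.
Thus $G(a)-G(-a)$ is nonnegative and increasing on $[0,1]$, and
\[
 0\leq m(v)=\int_0^1ae^{-2d\beta a^2}\big(G(a)-G(-a)\big)\,\dd a
 \leq\tfrac12e^{2d\beta}\big(\rho(1)-\rho(-1)\big).
\]
On the other hand, differentiating the Gibbs weight in $\alpha_v$ gives
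\[
 \rho(1)-\rho(-1)=\int_{-1}^1\rho'(a)\,\dd a=2\beta\sum_{u\sim v}\big(m(u)-m(v)\big).
\]
Together, these give $m(v)\leq\lambda\max_{u\sim v}m(u)$ with
$\lambda:=2d\beta/(2d\beta+e^{-2d\beta})<1$.
Iterating, $m(0)\leq\lambda^n$.\qed

\subsection{The XY and Villain models}\label{sub:circle}
Let $p_n:=\nu_n^+[0\xleftrightarrow{\omega}\infty]$.
Exchanging real and imaginary parts shows that $p_n=\nu_n^-[0\xleftrightarrow{\eta}\infty]$.
By~\eqref{eq:bc},
\[
 m_n:=\mu^{+1}_{\Lambda_n,\beta}[\sigma_0]
 =\nu_n^+\big[\sin\alpha_0\,\one\{0\xleftrightarrow{\omega}\infty\}\big].
\]
The density of $\alpha_0$ relative to the uniform law is at most $\kappa$.
Hence $p_n\leq\kappa\delta+m_n/\delta$ for every $\delta>0$.
So $p_n\leq2\sqrt{\kappa m_n}$, which decays exponentially because $\beta<\beta_c$.

Now sample $\mu^{e^{i\pi/4}}_{\Lambda_n,\beta}$ as in~\eqref{eq:bc}, with $n\geq2$.
Flipping the sign of the infinite $\omega$-cluster produces a sample of
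$\mu^{e^{3i\pi/4}}_{\Lambda_n,\beta}$.
Let $u$ be $0$ or one of its neighbours.
By~\eqref{eq:dlr} and monotonicity, applied to the box $u+\Lambda_{n-1}$, the vertex $u$ lies in
the flipped cluster with probability at most $p_{n-1}$.
Rotate both samples by $-\pi/4$.
This couples $\mu^{+1}_{\Lambda_n,\beta}$ and $\mu^{i}_{\Lambda_n,\beta}$ so that they agree at
$0$ and its neighbours, except with probability at most $(2d+1)p_{n-1}$.
These spins determine $\alpha_0$ and the conditional law of $(\omega_e,\eta_e)$ for $e\ni0$.
The lemma follows.\qed

\section{The Villain model and the 2D Coulomb gas}\label{sec:villain}

\subsection{Monotonicity for the Villain model}\label{sub:villain}
We use the classical approximation by XY edges in series (see~\cite[Appendix~A]{AHPS}).
Let $w^N$ be the $N$-fold convolution of the XY weight at inverse temperature $N\beta$,
normalised to have mean one.
Then $w^N$ converges uniformly to a multiple of the Villain weight.
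Indeed, its Fourier coefficients are the powers of Bessel ratios
$c_k=(I_k(N\beta)/I_0(N\beta))^N$, which tend to $e^{-k^2/(2\beta)}$.
They are dominated by a summable sequence: the relations $I_{k-1}(x)-I_{k+1}(x)=2kI_k(x)/x$ and
$I_k\geq I_{k+1}$ give $c_{k+1}\leq c_{k-1}/(1+2k/\beta)$ for $k\geq1$.

\begin{proof}[Proof of Lemma~\ref{lem:mono} for the Villain model]
We first prove the lemma for $w^N$.
Replace each edge $xy$ by a path of $N$ XY edges, and expand each of them as in~\eqref{eq:es}.
Let $j$ and $k$ be the minima of $\omega$ and $\eta$ along the path.
Summing over the interior signs turns the product of indicators into a positive constant times
$\one\{\xi_x=\xi_y\}^j\one\{\zeta_x=\zeta_y\}^k$.
By uniqueness in~\eqref{eq:es}, the coefficients of $w^N$ are nonnegative.
Moreover, up to a constant, its weight $\Psi$ is the image of the XY weight on the subdivided
graph under forgetting the interior angles and taking these minima.
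Item~(1) follows by integrating out the interior angles.
For item~(2), sample the interior angles by races as in Lemma~\ref{lem:update}, then sample the
XY edges, and take minima.
Each step is increasing in $(\alpha,b)$.

Now let $N\to\infty$.
Nonnegativity and item~(1) pass to the limit.
For item~(2), restrict the random maps to the countably many $(\alpha,b)$ for which
$2\alpha/\pi$ has dyadic coordinates.
The increasing maps from this set to $\{0,1\}^F\times\{0,1\}^F$ form a compact metrisable space.
So a subsequence converges in law to a random increasing map $g$, whose values have the Villain
laws $\Psi/\Phi$.
For general $\alpha$, round each angle down to a multiple of $2^{-k}\pi/2$ to obtain
$\alpha^{(k)}$, and set $g(\alpha,b):=\lim_kg(\alpha^{(k)},b)$.
This monotone limit is measurable and increasing in $(\alpha,b)$.
It has the right law because $\Psi/\Phi$ is continuous in $\alpha$.
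\end{proof}

\subsection{The Coulomb gas and the IV-GFF}
Let $d=2$.
We recall the coupling of~\cite{GS}.
In the Villain model on $\Lambda_n$, write $\theta=\arg\sigma\in[0,2\pi)$ and keep the summation
index $m_e$ of each edge as a random variable, the edges being oriented along the axes.
The pair $(\theta,m)$ has weight $\exp(-\frac\beta2\|\nabla\theta+2\pi m\|^2)$.
Let $q:=\curl m$ be the circulation of $m$ around the faces of $[-n,n]^2$, with $m=0$ on the
boundary of this square.

The possible values of $q$ are exactly the integer functions of sum zero.
The fields $m$ with a given curl $q$ are the $m^q+\nabla k$ with $k\in\Z^{\Lambda_n}$, for any
one such field $m^q$.
As $\theta$ and $k$ vary, $\theta+2\pi k$ runs once through $\R^{\Lambda_n}$.
The kernel of $\curl$ consists of the gradients, and $\curl\curl^*=-\Delta$.
So the component of $m^q$ orthogonal to the gradients has squared norm
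$\langle q,(-\Delta)^{-1}q\rangle$.
The remaining Gaussian integral does not depend on $q$.
Hence $q$ is the free Coulomb gas, and
\begin{equation}\label{eq:factor}
 Z^{+1}_{\mathrm{Villain},\Lambda_n,\beta}
 =\beta^{-|\Lambda_n|/2}\,Z_{\mathrm{GFF},n}\,Z^{\mathrm{free}}_{\mathrm{Coulomb},n,\beta}.
\end{equation}
Here $Z_{\mathrm{GFF},n}$ is the Gaussian partition function at $\beta=1$, for which
$|\Lambda_n|^{-1}\log Z_{\mathrm{GFF},n}$ is well known to converge.

\begin{proof}[Proof of Theorem~\ref{thm:efiid} for the Coulomb gas]
Given the spins, the $m_e$ are independent, and the law of $m_e$ depends only on the two spins
of $e$.
Sample $m_e$ with an extra uniform variable stored at the initial vertex of $e$.
The charge of a face is then a fixed function of the spins and the extra variables at its four
corners.
Local convergence is therefore inherited from the Villain model.
Identify each face with its lower left corner.
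The union of the local sets of its four corners is a connected local set with exponential
tails, and it determines the charge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
For the free gas, combine~\eqref{eq:factor} with Theorem~\ref{thm:analytic}.
The same computation for the Villain model with free boundary spins, which has the same free
energy, gives the Dirichlet gas.

For the IV-GFF, write the Villain weight at angle difference $\theta$ as
$(2\pi\beta)^{-1/2}\sum_{k}e^{-k^2/(2\beta)}e^{ik\theta}$ and integrate out the spins.
What remains is a sum over divergence-free integer flows, that is, over gradients of height
functions on the faces.
Up to a factor $(2\pi\beta)^{-1/2}$ per edge, this is the partition function of the IV-GFF with
$\gamma=1/(2\beta)$.
Free boundary spins give zero boundary heights, and $+1$ boundary spins give free heights
modulo constants.
Theorem~\ref{thm:analytic} concludes the proof.
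\end{proof}

\end{document}
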